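\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\kk}{{\bf k}}
\newcommand{\tH}{\widehat{\mathrm H}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HC}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
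\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\sZ}{{\mathsf Z}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Hochschild cohomology of a modular smash product without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcos and Volkov compared the Hochschild cohomology of an algebra with that of its smash product with an extension of a cyclic $p$-group by a $p'$-group, assuming that a spectral sequence degenerates. We remove this assumption from their comparison of the kernel and the cokernel of restriction, show that the resulting theorem is sharp, and extend their description of the invariants to all finite groups. We also compute the Gerstenhaber algebra of an $n$-fold trivial extension from that of the trivial extension, and decide when the two cohomology rings are isomorphic.
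\end{abstract}

\section{Introduction}

Hochschild cohomology controls the deformations of an algebra and is an invariant of its derived category, so it is useful to know how it changes under standard constructions. One of these is the smash product $AG=A\#\kk G$ of an algebra $A$ over a field $\kk$ with a finite group $G$ acting on it. For an $AG$-bimodule $M$, the restriction
$$\Theta:\HH^*(AG,M)\to\HH^*(A,M)^G$$
is an edge map of the spectral sequence
\begin{equation}\label{spec}
E_2^{i,j}=\Ho^i(G,\HH^j(A,M))\Rightarrow\HH^{i+j}(AG,M)
\end{equation}
(see \cite{Stefan,CibRed,Negron}). It is bijective if $|G|$ is invertible in $\kk$. We study the case where $p={\rm char}\,\kk$ divides $|G|$.

The closest earlier work is that of Marcos and Volkov \cite{MV}. They take $G$ with a normal $p'$-subgroup whose quotient is cyclic of order $q$, a power of $p$. They assume that $M$ is an algebra and that \eqref{spec} is $(3,2)$-degenerated, which means that $E_3^{i,j}=0$ for $i\ge2$. Their main result has two parts. Modulo the ideal $W$ of norms, $\HH^*(A,M)^G$ is a quadratic extension of $\Im\Theta/W$ \cite[Theorem 12.3]{MV}. The kernel and the cokernel of $\Theta$ have filtrations of length $q-1$ with the same factors in opposite order \cite[Theorem 13.1]{MV}.

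We extend the first part to all finite groups (Theorem \ref{tate}). We construct a bigraded algebra $\DD$ with a central element $\tau$ and an exact sequence
$$0\to\DD/\tau\DD\to\tH^*(G,\HH^*(A,M))\to\Ann_\DD(\tau)\to0,$$
where $\tH$ is Tate cohomology. No degeneration is needed for this. If $\tau=0$, the middle term is an algebra of the form $\DD[x,D]/\langle x^2-a\rangle$. For the groups of \cite{MV}, the condition $\tau=0$ is their hypothesis, and their theorem is the component $\tH^0$ of this isomorphism. For arbitrary $G$, the condition holds for every covering that comes from a grading by a free group.

We extend the second part to all algebras and all bimodules (Theorem \ref{filter}). In general $\Ker\Theta$ has to be compared with the cokernel of the transfer, which contains the cokernel of $\Theta$ with an explicit quotient. This gives the formula
$$\dim\HH^j(AG,M)=\dim\HH^j(A,M)^G+\dim u\HH^{j-1}(AG,M),$$
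where $u$ is a generator of $\Ho^2(G,\kk)$. It replaces the inequality of \cite[Theorem 10.2]{MV}. The comparison fails for every other finite group of order divisible by $p$, and the filtrations cannot be shortened (Theorem \ref{sharp}).

The motivating example in \cite{MV} is the $C_n$-covering $\RR_n$ of the trivial extension $T\RR$ of a finite-dimensional algebra $\RR$. If $p\nmid n$, then $\HH^*(\RR_n)$ is isomorphic to a subalgebra $\HH^*(T\RR)_0$ of $\HH^*(T\RR)$. If $p\mid n$, then \cite[Theorem 14.4]{MV} presents these two algebras as square-zero extensions of the same algebra. The first extension is trivial, and the second is left undetermined. We show that its cocycle is the Gerstenhaber bracket, and we obtain an analogue for every Frobenius algebra whose Nakayama automorphism has finite order (Theorem \ref{frob}). The two algebras turn out to be isomorphic exactly when the bracket has a generator (Theorem \ref{TR}). In every positive characteristic there is an $\RR$ for which $\HH^*(\RR_n)$ does not even embed in $\HH^*(T\RR)$ (Corollary \ref{kron}).

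Our tools are the usual exact couple of a complex of $\kk G$-modules, Tradler's operator \cite{Tradler} and Volkov's homotopy for the Nakayama automorphism \cite{Volk}. Combining an Euler derivation with a cyclic operator is an idea familiar from cyclic homology \cite[Section 4.1]{Loday}.

\section{Restriction and transfer}\label{prelim}

In this section we fix notation. Throughout, ${\rm char}\,\kk=p>0$, the finite group $G$ acts on a unital algebra $A$, and $M$ is an $A^eG$-module, that is, an $A$-bimodule with a compatible $G$-action. We call $M$ an $A^eG$-module algebra if this structure comes from an equivariant homomorphism of unital algebras $A\to M$. Put
$$\HC=\HH^*(A,M),\qquad \EE=\Ext^*_{A^eG}(A,M).$$
If $M$ is an $AG$-bimodule, on which $G$ acts by conjugation, then $\EE\cong\HH^*(AG,M)$. This is an isomorphism of algebras if $M$ is an $AG$-algebra \cite[Lemma 6.1]{MV}. We write cup products by juxtaposition. We put $L[t]^j=L^{j+t}$, with the Koszul sign rule for bimodules.

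Let $C$ be the tensor product of the Hochschild complex $C^*(A,M)$ with the dual of the bar resolution of the trivial $\kk G$-module. It is a complex of projective $\kk G$-modules containing $C^*(A,M)$. Its cohomology is $\HC$, and the cohomology of $C^G$ is $\EE$. If $M$ is an algebra, then $C$ is a differential graded algebra with a $G$-action, and it induces the products on $\HC$ and $\EE$ \cite[Sections 7 and 8]{MV}. Let $\delta$, $\sZ$ and $\sB$ be its differential, its cocycles and its coboundaries.

Put $\NN=\sum_{g\in G}g$. The inclusion $C^G\to C$ and the map $\NN:C\to C^G$ induce the restriction $\Theta:\EE\to\HC^G$ and the transfer $\tr:\HC\to\EE$. We have $\Theta\tr=\NN$ and $\tr\Theta=|G|$. If $M$ is an algebra, then $\tr$ is a map of $\EE$-bimodules. Put
$$\AAA=\Im\Theta,\quad X=\Ker\Theta,\quad Y=\HC^G/\AAA,\quad W=\NN\HC,\quad\bar\EE=\EE/\tr\HC.$$

\begin{lemma}\label{basic}
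We have
$$\bar\EE=\tH^0(G,\sZ),\qquad X=\tH^0(G,\sB),\qquad Y\cong\Ker\big(\Ho^1(G,\sB)\to\Ho^1(G,\sZ)\big).$$
The connecting maps $\tH^i(G,\sB^j)\to\tH^{i+1}(G,\sZ^{j-1})$ are bijective.
\end{lemma}
\begin{proof}
Since $C$ is projective, $C^G=\NN C$. Hence $\EE=\sZ^G/\NN\sB$, which gives the first two formulas. The other assertions follow from the long exact sequences of $0\to\sB\to\sZ\to\HC\to0$ and $0\to\sZ^{j-1}\to C^{j-1}\to\sB^j\to0$.
\end{proof}

Now let $\Lambda$ be a $G$-graded algebra. Its covering $A=\Lambda G^*=\bigoplus_{\beta\in G}\Lambda p_\beta$ has product and action
$$(ap_\alpha)(bp_\beta)=ab_{\alpha\beta^{-1}}p_\beta,\qquad{}^\alpha(bp_\beta)=bp_{\beta\alpha^{-1}}.$$
Take $M=A$. Since $\NN p_1=1$, the complex $C^*(A)$ is already projective over $\kk G$ by Higman's criterion. A quasi-isomorphism between bounded below complexes of projective $\kk G$-modules is a homotopy equivalence, so $C^*(A)$ can replace $C$. So can its subcomplex of cochains relative to the separable subalgebra $\bigoplus\kk p_\beta$ (see \cite{GS}).

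A relative cochain is a family, indexed by $G$, of degree-preserving cochains of $\Lambda$. Thus the invariant relative cochains are the lifts $\tilde f$ of the degree-preserving cochains $f$ of $\Lambda$. Here
$$\tilde f(b_1p_{\beta_1},\dots,b_rp_{\beta_r})=f(b_1,\dots,b_r)p_{\beta_r}$$
on composable homogeneous arguments, and $\tilde f$ vanishes on the others. Lifting respects cup products and brackets. Therefore $\EE$ is the degree-preserving part $\HH^*(\Lambda)_0$ of $\HH^*(\Lambda)$, and $\Theta$ is a homomorphism of Gerstenhaber algebras.

\section{Describing the invariants for an arbitrary finite group}

In this section $M$ is an $A^eG$-module algebra. The spaces $\DD^{i,j}=\tH^i(G,\sZ^j)$, $i\in\mathbb Z$, form a bigraded algebra $\DD$. All signs refer to the total degree $|d|=i+j$.

\begin{Def}
Let $I$ be the augmentation ideal of $\kk G$, and choose $m\in C^0$ with $\NN m=1$. We denote by $\tau$ the class of $\delta m$ in
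$$\DD^{-1,1}=\{z\in\sZ^1\mid\NN z=0\}/I\sZ^1.$$
\end{Def}

Two choices of $m$ differ by an element of $IC^0$, so $\tau$ does not depend on $m$. For a graded derivation $D$ of odd degree, let $\DD[x,D]$ be the algebra generated by $\DD$ and $x$ with the relations $xd=(-1)^{|d|}dx+D(d)$.

\begin{theorem}\label{tate}
Let $G$ be any finite group.
\begin{enumerate}
\item The element $\tau$ is central, and there is an exact sequence of $\DD$-bimodules
$$0\to\DD/\tau\DD\xrightarrow{\ \theta\ }\tH^*(G,\HC)\xrightarrow{\ \kappa\ }\Ann_\DD(\tau)\to0,$$
in which $\theta$ is a homomorphism of algebras and $\kappa$ has bidegree $(2,-1)$.
\item Suppose that $\tau=0$. Then $X\cdot X=0$ and
$$\DD^{0,*}\cong\AAA/W,\qquad\DD^{1,*}\cong X[1],\qquad\DD^{2,*}\cong Y[1].$$
Moreover, there are a graded derivation $D$ of $\DD$ and an element $a\in\DD^{-4,2}$ such that
$$\tH^*(G,\HC)\cong\DD[x,D]/\langle x^2-a\rangle$$
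as bigraded algebras, with $x$ in bidegree $(-2,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Q$ be the standard complete resolution of $\kk$, and put $K^{i,j}=\Hom_{\kk G}(Q_i,C^j)$. This is a double complex with anticommuting differentials $\partial$ and $\delta$, induced by those of $Q$ and $C$. A complete diagonal approximation \cite[VI.5]{Brown} gives a product on $K$ for which both differentials are graded derivations. The differential $\partial$ is exact, because $C$ is projective.

By Lemma \ref{basic}, the long exact sequence of $0\to\sB\to\sZ\to\HC\to0$ takes the form
$$\DD^{i+1,j-1}\xrightarrow{\lambda}\DD^{i,j}\xrightarrow{\theta}\tH^i(G,\HC^j)\xrightarrow{\kappa}\DD^{i+2,j-1}\xrightarrow{\lambda}\DD^{i+1,j}.$$
Here $\theta$ is induced by $\sZ\to\HC$, and $\lambda[\partial y]=[\delta y]$. A class in $\tH^*(G,\HC)$ is represented by some $z$ with $\delta z=0$ and $\partial z=\delta y$, and then $\kappa[z]=[\partial y]$.

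View $m$ as an element of $K^{-1,0}=C^0$. Then $\partial m=1$, and $\delta m$ represents $\tau$ up to a sign, which plays no role. Let $z$ represent $d\in\DD$. Both $\partial(mz)$ and $\partial\big((-1)^{|z|}zm\big)$ represent $d$. Hence $\lambda(d)=\tau d=d\tau$.

Next take two pairs $(z,y)$ and $(z',y')$ as in the definition of $\kappa$. Since $|y|=|z|$, we have
\begin{equation}\label{leib}
\begin{aligned}
\partial(zz')&=\delta(yz'+zy'),\\
\partial(yz'+zy')&=(\partial y)z'+(-1)^{|z|}z\,\partial y'+\delta(yy').
\end{aligned}
\end{equation}
Taking $y=0$ or $y'=0$ shows that $\kappa$ is a bimodule map. This proves 1. It also follows from \eqref{leib} that $\theta\kappa$ is a graded derivation of $\tH^*(G,\HC)$.

Now let $\tau=0$. For $i=0$, the map $\theta$ is the map $\bar\EE\to\HC^G/W$ induced by $\Theta$. Its image is $\AAA/W$ and its cokernel is $Y$. Together with part 1 and Lemma \ref{basic}, this identifies $\DD^{0,*}$, $\DD^{1,*}$ and $\DD^{2,*}$. The injectivity of $\theta$ gives $X\subset\tr\HC$. Since $\tr(y)b=\tr(y\Theta(b))=0$ for $b\in X$, we get $X\cdot X=0$.

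Identify $\DD$ with its image under $\theta$. Then $\kappa$ is a graded derivation whose kernel and image are both $\DD$. Choose $\eta\in\tH^{-2}(G,\HC^1)$ with $\kappa(\eta)=1$. Since $\kappa(d\eta)=(-1)^{|d|}d$, the algebra $\tH^*(G,\HC)$ is a free left $\DD$-module with basis $1,\eta$. The elements $a=\eta^2$ and $D(d)=\eta d-(-1)^{|d|}d\eta$ are annihilated by $\kappa$, so they lie in $\DD$. The algebra $\DD[x,D]/\langle x^2-a\rangle$ is spanned by $\DD+\DD x$. Hence $x\mapsto\eta$ defines the required isomorphism.
\end{proof}

\begin{prop}\label{deg}
If $\tau=0$, then \eqref{spec} is $(3,2)$-degenerated. The converse holds if $\tH^*(G,\kk)$ has an invertible element of positive degree.
\end{prop}
\begin{proof}
The natural map $E_2^{i,j}\to\tH^i(G,\HC^j)$ is bijective for $i>0$ and surjective for $i=0$. Up to sign, it carries $d_2$ to $\theta\kappa$. If $\tau=0$, then $\theta\kappa$ is exact, so $E_3^{i,j}=0$ for $i\ge2$.

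Conversely, let $\zeta$ be invertible of degree at least $2$. By degeneration, the image of $\zeta$ in $\tH^*(G,\HC^0)=\DD^{*,0}$ lies in $\Im\kappa$. So $\tau$ annihilates a unit.
\end{proof}

\begin{rema}
For the groups of \cite{MV} there is an invertible $\zeta$ of degree $2$, and the class $\zeta\eta$ lies in $\tH^0(G,\HC^1)$. Thus the component $i=0$ of Theorem \ref{tate} gives the quadratic extension of \cite[Theorem 12.3]{MV}.
\end{rema}

\begin{prop}\label{free}
Let $\Lambda$ be graded by a free group $F$, let $\pi:F\to G$ be a homomorphism, and let $A=\Lambda G^*$ for the induced $G$-grading. Then $\delta p_1\in I\Der(A,A)$. In particular, $\tau=0$ for every $A^eG$-module algebra $M$.
\end{prop}
\begin{proof}
Let $V$ be the space of functions $c:F\times G\to\kk$ such that
$$c(\gamma\gamma',\beta)=c(\gamma,\pi(\gamma')\beta)+c(\gamma',\beta).$$
The group $G$ acts on $V$ by right translation of $\beta$. Such a function can be prescribed arbitrarily on the free generators of $F$. So $V$ is a product of copies of $\kk G^*$, and $\tH^{-1}(G,V)=0$.

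Send $c$ to the derivation $bp_\beta\mapsto c(\gamma,\beta)bp_\beta$, $b\in\Lambda_\gamma$. This is an equivariant map $V\to\Der(A,A)$. It sends the function $c_0(\gamma,\beta)=p_1(\beta)-p_1(\pi(\gamma)\beta)$ to $\delta p_1$, where $p_1$ is read as the indicator function of $1\in G$. Since $\NN c_0=0$, we have $c_0\in IV$.
\end{proof}

This applies to the coverings of a monomial algebra obtained by labelling its arrows with elements of $G$.

\section{The kernel and the cokernel of $\Theta$}\label{cyc}

In this section $G$ has a normal $p'$-subgroup $H$ such that $G/H=\langle\rho\rangle$ has order $q>1$, a power of $p$. The module $M$ is arbitrary. Taking $H$-invariants is exact, so we may and do replace $C$, $\sZ$ and $\sB$ by their $H$-invariants. Put $T=1-\rho$ and $N=T^{q-1}$, so that $\NN=|H|N$. On $C$ we have $\Ker T=\Im N$ and $\Ker N=\Im T$.

\begin{Def}
Given an invariant cocycle $a$, choose $c,c'\in C$ with
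\begin{equation}\label{udef}
Nc=a,\qquad Tc'=\delta c,
\end{equation}
and put $u[a]=[\delta c']$.
\end{Def}

The map $u:\EE^j\to\EE^{j+2}$ is the composite of the two connecting maps of the exact sequence $0\to C^G\to C\xrightarrow{T}C\xrightarrow{N}C^G\to0$. So it is well defined, and it is the action of a generator of $\Ho^2(G,\kk)$. Its image lies in $X$. If $M$ is an algebra, we can multiply a solution of \eqref{udef} for $a=1$ by an invariant cocycle on either side. Hence $u$ is multiplication by the central element $u(1)$, which we also call $u$.

\begin{theorem}\label{filter}
Let $A$ be any algebra with a $G$-action and $M$ any $A^eG$-module. Put $\tilde Y=\bar\EE[-1]$.
\begin{enumerate}
\item There is an exact sequence $0\to Y\to\tilde Y\xrightarrow{u}(u\EE)[1]\to0$.
\item There are graded filtrations
$$0=X_{q-1}\subset\dots\subset X_0=X,\qquad0=\tilde Y_{q-1}\subset\dots\subset\tilde Y_0=\tilde Y$$
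such that $\tilde Y_i/\tilde Y_{i+1}\cong X_{q-2-i}/X_{q-1-i}$ for $0\le i\le q-2$.
\item For every $j$ we have $\dim\EE^j=\dim(\HC^j)^G+\dim u\EE^{j-1}$.
\end{enumerate}
If $M$ is an algebra, then 1 and 2 hold in the category of graded $\EE$-bimodules.
\end{theorem}

The proof uses one fact about modules.

\begin{lemma}\label{jordan}
For a $\kk[G/H]$-module $L$ and $0\le i\le q-1$, put
$$U_i=(\Ker T\cap\Im T^i)/\Im N,\qquad V_i=(\Ker T^i+\Im T)/\Im T.$$
Then $U_0=\tH^0(G,L)$, $U_{q-1}=0$, $V_0=0$ and $V_{q-1}=\Ho^1(G,L)$. For $i\le q-2$, the map $T^i$ induces an isomorphism $V_{i+1}/V_i\cong U_i/U_{i+1}$.
\end{lemma}
\begin{proof}
The four equalities are immediate. The space $\Ker T^{i+1}$ maps onto $V_{i+1}/V_i$ by inclusion and onto $U_i/U_{i+1}$ by $T^i$. An element $y$ lies in the first kernel iff $y\in\Ker T^i+\Im T$, and in the second iff $T^iy\in\Im T^{i+1}$. These conditions are equivalent.
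\end{proof}

\begin{proof}[Proof of Theorem \ref{filter}]
The groups $\Ho^1(G,L)$ and $\tH^{-1}(G,L)$ are both $\Ker N/\Im T$. So Lemma \ref{basic} gives isomorphisms
\begin{equation}\label{isos}
\begin{aligned}
\Ho^1(G,\sB^j)&\to\bar\EE^{j-1},&[\delta c]&\mapsto[Nc],\\
\Ho^1(G,\sZ^j)&\to X^{j+1},&[Tc']&\mapsto[\delta c'].
\end{aligned}
\end{equation}
By \eqref{udef}, they turn the map $\Ho^1(G,\sB)\to\Ho^1(G,\sZ)$ into the map induced by $u$. Its kernel is $Y$ by Lemma \ref{basic}. This proves 1.

We have $X=\tH^0(G,\sB)$ and $\tilde Y\cong\Ho^1(G,\sB)$. Apply Lemma \ref{jordan} to $L=\sB$, and put $X_i=U_i$ and $\tilde Y_i=V_{q-1-i}$. This proves 2.

Parts 1 and 2 give $\dim X^j=\dim Y^j+\dim u\EE^{j-1}$. Adding $\dim\AAA^j$ to both sides gives 3.

Finally, if $M$ is an algebra, multiplication by an invariant cocycle commutes with $T$ and, up to the Koszul sign, with $\delta$. So all the subspaces and maps above respect the action of $\EE$.
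\end{proof}

\begin{rema}
If $M$ is an algebra, the second map in \eqref{isos} sends $\tau$ to a nonzero scalar multiple of $u$. By Proposition \ref{deg}, $u=0$ iff \eqref{spec} is $(3,2)$-degenerated. In that case $\tilde Y\cong Y$, and we recover filtrations as in \cite[Theorem 13.1]{MV}.
\end{rema}

\section{Sharpness of the comparison}

The examples in this section satisfy the degeneration hypothesis, so they also show the limits of \cite[Theorem 13.1]{MV}.

\begin{theorem}\label{sharp}
Let $p$ divide $|G|$.
\begin{enumerate}
\item If $G$ is not of the form considered in Section \ref{cyc}, then there is a finite-dimensional algebra $A=M$ with $\tau=0$ and $\dim\EE^1<\dim(\HC^1)^G$. Equivalently, $\dim X^1<\dim Y^1$.
\item If $G$ is cyclic of order $q$, a power of $p$, then there is a finite-dimensional algebra $A=M$ with $\tau=0$ for which the following holds. Every filtration of the graded bimodule $Y$ whose factors are subquotients of $X$ has length at least $q-1$. In particular, $X\not\cong Y$ for $q>2$.
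\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Lambda$ be the path algebra of the quiver with two vertices and parallel arrows $a_g$, $g\in G$, from the first to the second. Give $a_g$ the degree $g$. Then $\Lambda G^*$ is the path algebra of the complete bipartite quiver on two copies of $G$, so its centre is $\kk$.

For a finite-dimensional commutative algebra $R$ with a $G$-action, put $A=M=\Lambda G^*\otimes R$. Derivations of $\Lambda G^*$ extend equivariantly to $A$, so $\tau=0$ by Proposition \ref{free}. Since $\sZ^0=R$, Theorem \ref{tate} gives isomorphisms of $R^G$-modules
\begin{equation}\label{XY}
X^1\cong\Ho^1(G,R),\qquad Y^1\cong\Ho^2(G,R).
\end{equation}

1. Suppose that $\dim\Ho^2(G,L)\le\dim\Ho^1(G,L)$ for all finite-dimensional modules $L$. Dimension shifting gives $\dim\Ho^1(G,L)\le\dim\tH^0(G,L)$. In particular, $\Ho^1(G,L)=0$ for every nontrivial simple $L$. By induction on radical layers, the projective cover $P$ of $\kk$ has only trivial composition factors. So the normal subgroup $H$ generated by the $p'$-elements acts trivially on $P$. As $P$ is projective over $\kk H$, we get $p\nmid|H|$. The $p$-group $G/H$ is cyclic because $\dim\Ho^1(G,\kk)\le1$. This contradicts the assumption on $G$.

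Hence some $L$ satisfies $\dim\Ho^2(G,L)>\dim\Ho^1(G,L)$. Let $R=\kk\oplus L^{\oplus r}$, where $L^{\oplus r}$ is an ideal of square zero and $r>\dim\Ho^1(G,\kk)$. Now apply \eqref{XY}.

2. Let $F_i$ be the kernel of $T^{i+1}$ in the algebra of functions on $G$. The identity $T(ab)=T(a)b+aT(b)-T(a)T(b)$ gives $F_iF_j\subset F_{i+j}$ by induction. Take
$$R=\bigoplus_{i\ge0}F_iz^i\Big/\bigoplus_{i\ge q-1}F_iz^i,$$
where $z$ is an invariant variable. Then $NR=0$, so $Y^1\cong R^G=\kk[z]/z^{q-1}$ and $X^1\cong R/TR$. Since $F_i=TF_{i+1}$ for $i\le q-2$, we have $zR\subset TR$. Thus $z$ annihilates $X^1$, while $z^{q-2}Y^1\ne0$. The assertion follows.
\end{proof}

\section{The case of a Frobenius algebra}

Let $G=\mathbb Z/n$ with $p\mid n$, and let $\rho$ be the class of $1$. Let $\Lambda$ be a finite-dimensional $G$-graded algebra. Assume that it has a linear form $\ve$ that vanishes on $\Lambda_i$ for $i\ne1$, and that $\ve(ab)$ is symmetric and nondegenerate. We take $A=M=\Lambda G^*$, so that $\EE=\HH^*(\Lambda)_0$. The form $bp_i\mapsto\ve(b)$ makes $A$ a Frobenius algebra with Nakayama automorphism $\rho$.

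Up to Morita equivalence, this covers every Frobenius algebra $A'$ whose Nakayama automorphism $\nu$ satisfies $\nu^n=1$. Indeed, let $\rho$ act on $A'$ as $\nu$ and put $\Lambda=A'G$, with the Frobenius form of $A'$ placed on $A'\rho$. Then $\Lambda G^*$ is a matrix algebra over $A'$ by \cite{CohMon}.

Let $e\in\EE^1$ be the class of the Euler derivation, $e(b)=ib$ for $b\in\Lambda_i$. We assume that $p$ is odd, or that $4\mid n$, or that the grading comes from a $\mathbb Z$-grading. For $A'$ this can always be arranged by doubling $n$. In each case the cochain $b\mapsto-\binom i2b$ is well defined and has coboundary $e\smile e$. Thus $e^2=0$.

We normalize the Gerstenhaber bracket by $\{a,b\}=-(-1)^{(|a|-1)|b|}[a,b]$. Then
\begin{equation}\label{poisson}
\{a,b\}=(-1)^{|a||b|}\{b,a\},\qquad\{a,bc\}=\{a,b\}c+(-1)^{(|a|-1)|b|}b\{a,c\}.
\end{equation}

\begin{Def}
A generator of the bracket is a linear map $\Gamma$ of degree $-1$ such that
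\begin{equation}\label{gen}
\{a,b\}=\Gamma(ab)-\Gamma(a)b-(-1)^{|a|}a\Gamma(b).
\end{equation}
\end{Def}

We use two known results. Both hold over any field, as one sees by extending scalars.

The first is Tradler's theorem \cite{Tradler}, with signs as in \cite[Theorem 1]{Volk}. The operator $\Delta$ on $C^*(\Lambda)$ given by
\begin{equation}\label{Delta}
\ve\big((\Delta f)(a_1,\dots,a_{r-1})a_r\big)=\sum_{i=1}^r(-1)^{i(r-1)}\ve\big(f(a_i,\dots,a_r,a_1,\dots,a_{i-1})\big)
\end{equation}
induces on $\HH^*(\Lambda)$ a generator of square zero.

The second is \cite[Lemma 1]{Volk}. It gives an operator on $C^*(A)$ that commutes with $\rho$ and is a homotopy between $\rho^{-1}$ and the identity. Multiplying it by $\rho$, we obtain a $G$-linear operator $S$ with
\begin{equation}\label{S}
\delta S+S\delta=T.
\end{equation}
In particular, $G$ acts trivially on $\HH^*(A)$ (see also \cite{SA}).

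The bracket with $e$ vanishes on degree-preserving cochains. By \eqref{poisson}, $e\EE$ is an ideal for both the product and the bracket. So $\KK=\EE/e\EE$ is a Gerstenhaber algebra.

\begin{theorem}\label{frob}
\begin{enumerate}
\item Multiplication by $e$ induces an isomorphism $\KK[-1]\to e\EE$. The algebra $\HH^*(\Lambda)_0$ is isomorphic to $\KK\oplus e\KK$ with the product
\begin{equation}\label{twist}
(a+ea')(b+eb')=ab+e\big(\{a,b\}+a'b+(-1)^{|a|}ab'\big).
\end{equation}
\item There is an exact sequence of $\KK$-modules
$$0\to\KK/u\KK\xrightarrow{\ \Theta\ }\HH^*(A)\to\Ann_\KK(u)[-1]\to0,$$
whose second map sends $y$ to the element $a$ with $\tr(y)=ea$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Since $\ve$ is concentrated in degree $1$, formula \eqref{Delta} shows that $\Delta$ preserves $\EE$ and that $\Delta e=1$. As $\{e,a\}=0$, we get
$$\Delta(ea)=a-e\Delta(a)\qquad(a\in\EE).$$
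So $ea=0$ iff $a\in e\EE$. Moreover, $\sigma(a)=\Delta(ea)$ is a well defined linear section $\KK\to\EE$ with values in $\Ker\Delta$. For $a,b\in\KK$, the displayed identity and \eqref{gen} give
$$\sigma(ab)=\sigma(a)\sigma(b)-e\Delta\big(\sigma(a)\sigma(b)\big)=\sigma(a)\sigma(b)-e\{a,b\}.$$
Hence $a+ea'\mapsto\sigma(a)+ea'$ is the required isomorphism.

2. We work in $C=C^*(A)^H$, with the notation of Section \ref{cyc}. The element $m_1=-\sum_i ip_i$ satisfies $Tm_1=1$ and $\delta m_1=\tilde e$. So $e\in X$, and for an invariant cocycle $a$,
\begin{equation}\label{emult}
e[a]=[\delta c]\quad\text{whenever }Tc=a,
\end{equation}
because $c-m_1a$ is invariant.

By \eqref{S}, the operator $S$ acts on $\EE$. In the situation of \eqref{emult}, we have $S\delta c=a-\delta Sc$ and $TSc=Sa$. Thus $Se+eS=1$ on $\EE$. In the situation of \eqref{udef}, we have $Sa=NSc$ and $\delta Sc=T(c-Sc')$. Thus
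$$uS[a]=[\delta c-\delta Sc']=[S\delta c']=Su[a].$$
It follows that
\begin{equation}\label{usplit}
\EE=S(e\EE)\oplus e\EE\cong\KK\oplus\KK[-1]\quad\text{as $\kk[u]$-modules.}
\end{equation}

For injectivity on the left, we show that $X\subset e\EE+u\EE$. Let $a=\delta c$ be invariant, and choose $c_1$ with $Tc_1=Sa$. Then $\delta Sc=Tc-Sa=T(c-c_1)$. So $NSc$ is an invariant cocycle, and
$$u[NSc]=[\delta(c-c_1)]=[a]-e[Sa].$$

Since $e,u\in X$, both annihilate $\tr\HC$. So the second map is well defined. To see that it is onto, use \eqref{usplit} to lift an element of $\Ann_\KK(u)$ to $[a]\in\EE$ with $u[a]=0$. After changing $c'$ in \eqref{udef} by an invariant cochain, we may assume that $\delta c'=0$. By \eqref{emult},
$$e[a]=[\delta T^{q-2}c]=[Nc']\in\tr\HC.$$

The composite of the two maps is zero because $\tr\Theta=n=0$. Finally, Theorem \ref{filter} and \eqref{usplit} give
$$\dim\HH^j(A)=(\dim\KK^j-\dim u\KK^{j-2})+(\dim\KK^{j-1}-\dim u\KK^{j-1}).$$
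This is the sum of the dimensions of the outer terms in degree $j$, so the sequence is exact.
\end{proof}

\section{The case of a trivial extension}

Let $\RR$ be a finite-dimensional algebra. Grade $\Lambda=T\RR=\RR\oplus D\RR$ by $\mathbb Z$, with $\RR$ in degree $0$ and $D\RR=\Hom_\kk(\RR,\kk)$ in degree $1$. Put $\ve(a,\xi)=\xi(1)$. Reducing the grading modulo $n$, we obtain the covering $\RR_n$.

A cochain of $T\RR$ has weight $w$ if it raises degrees by $w$. Then $\HH^*(T\RR)_0$ is the sum of the components whose weight is divisible by $n$. For $p\mid n$, the previous section applies. We put $\KK_n=\HH^*(T\RR)_0/\langle e\rangle$, which is again graded by weight.

\begin{theorem}\label{TR}
Let $p\mid n$.
\begin{enumerate}
\item The Gerstenhaber algebra $\KK_n$ embeds in $\HH^*(\RR_n)$, and $\HH^*(\RR_n)$ is a free $\KK_n$-module with basis $1,h$, where $|h|=1$. We have
$$h^2=0,\qquad[h,h]=0,\qquad[h,a]=\frac wn\,a\quad\text{for $a\in\KK_n$ of weight $w$.}$$
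\item The weight zero part of $\KK_n$ is isomorphic to $\HH^*(\RR)$ as a Gerstenhaber algebra.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\HH^*(\RR_n)$ and $\HH^*(T\RR)_0$ are isomorphic as graded algebras;
\item the map of graded algebras $\HH^*(T\RR)_0\to\KK_n$ has a section;
\item the bracket of $\KK_n$ has a generator;
\item the bracket of $\HH^*(\RR_n)$ has a generator.
\end{enumerate}
They imply that the bracket of $\HH^*(\RR)$ has a generator.
\end{enumerate}
\end{theorem}

It was known that $\HH^*(\RR)$ is a direct summand of $\HH^*(T\RR)$ \cite{CMRS} and a quotient algebra of it \cite{AGST}. The cyclic extension of cochains used for part 2 is essentially that of \cite{CMRS}. For part 3 we need a lemma in the spirit of Miyata's splitting criterion for modules \cite{Miyata}. Let $\mu$ be the product \eqref{twist}, and let $\mu_0$ be the same product without the term $\{a,b\}$. Formula \eqref{twist} shows that $a\mapsto a+e\Gamma(a)$ is multiplicative for $\mu$ iff $\Gamma$ is a generator.

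\begin{lemma}\label{miy}
If $\mu$ and $\mu_0$ define isomorphic graded algebras, then the bracket of $\KK$ has a generator.
\end{lemma}
\begin{proof}
Fix $r$ and factor out all components of degree greater than $r$. Write a degree-preserving linear endomorphism as $d_{-1}+d_0+d_1$, where $d_i$ changes the exponent of $e$ by $i$. The product $\mu_0$ preserves this exponent, and $\mu-\mu_0$ raises it. So the lowest nonzero component of a derivation for $\mu$ is a derivation for $\mu_0$.

This embeds the associated graded space of the degree-preserving derivations for $\mu$ into the space of those for $\mu_0$. The two spaces have the same finite dimension, so the embedding is onto. The projection $d_0$ onto $e\KK$ is a derivation for $\mu_0$. Hence some $d_0+d_1$ is a derivation for $\mu$. Its kernel is a subalgebra of the form $\{a+e\Gamma(a)\}$, so \eqref{gen} can be solved for $|a|+|b|\le r$.

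Now \eqref{gen} is a system of linear equations for the matrix entries of $\Gamma$, each involving finitely many unknowns. Every finite subsystem is solvable, and therefore so is the whole system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TR}]
1. Grade $\RR_n$ by $\mathbb Z$, giving $bp_j$ the degree $\lfloor(j+i)/n\rfloor$ for $b\in\Lambda_i$ and $0\le j<n$. Let $h$ be the Euler derivation of this grading. As for $e$, we have $h^2=0$ and $[h,h]=0$. If $f$ has weight $w$ divisible by $n$, then $\tilde f$ raises the new degree by $w/n$. So $[h,\tilde f]=\frac wn\tilde f$.

Since $\sum_{j=0}^{n-1}\lfloor(j+i)/n\rfloor=i$, we have $\tr(h)=e$. Thus the second map in part 2 of Theorem \ref{frob} sends $h$ to $1$. Consequently $u=0$ in $\KK_n$, and $1,h$ is a basis.

2. Restricting cochains of weight zero to $\RR$ respects the differential, the product and the bracket, and it annihilates $e$. So it induces a homomorphism from the weight zero part of $\KK_n$ to $\HH^*(\RR)$.

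Identify a cochain $f$ with the form $\hat f(a_0,\dots,a_r)=\ve(a_0f(a_1,\dots,a_r))$. Call $f$ cyclic if
$$\hat f(a_r,a_0,\dots,a_{r-1})=(-1)^r\hat f(a_0,\dots,a_r).$$
The cyclic cochains form a subcomplex \cite[Sections 2.1 and 2.4]{Loday}. The cochain $f$ has weight zero iff $\hat f$ is supported on the homogeneous tuples with exactly one entry in $D\RR$. Its restriction to $\RR$ consists of the values with $a_0\in D\RR$. Hence restriction maps the complex of cyclic cochains of weight zero isomorphically onto $C^*(\RR)$. This proves surjectivity.

A class $a$ of weight zero in $\KK_n$ lifts to $\Delta(ea)$. By \eqref{Delta}, this lift is represented by a cyclic cocycle of weight zero. If its restriction is a coboundary, then the isomorphism of complexes shows that the cocycle is a coboundary too. This proves injectivity.

3. By part 1, $\HH^*(\RR_n)$ is $\KK_n\oplus e\KK_n$ with the product $\mu_0$. So (b) implies (a), and (a) implies (c) by Lemma \ref{miy}. The observation before that lemma shows that (b) and (c) are equivalent.

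A generator for $\HH^*(\RR_n)$, restricted to $\KK_n$ and followed by the projection along $h\KK_n$, is a generator for $\KK_n$. So (d) implies (c). Conversely, let $\Gamma$ be a generator for $\KK_n$, and put
$$\Gamma'(a+hb)=\Gamma(a)+\{h,b\}-h\Gamma(b).$$
For $b,c\in\KK_n$, the right side of \eqref{gen} for $\Gamma'$ takes on the pairs $(hb,c)$ and $(hb,hc)$ the values
$$b\{h,c\}-h\{b,c\}\qquad\text{and}\qquad(-1)^{|b|}hb\{h,c\}-\{h,b\}hc.$$
By \eqref{poisson}, these equal $\{hb,c\}$ and $\{hb,hc\}$. Both sides of \eqref{gen} are graded symmetric, so $\Gamma'$ is a generator. Thus (c) implies (d).

Finally, the weight-preserving component of a generator for $\KK_n$ restricts to a generator for the weight zero part, which is $\HH^*(\RR)$.
\end{proof}

Lambre, Zhou and Zimmermann \cite{LZZ} asked whether the Hochschild cohomology of every Frobenius algebra is a Batalin--Vilkovisky algebra. Herscovich and Li \cite{HL} gave a negative answer, while the answer is positive for self-injective Nakayama algebras \cite{BIKLZ}. Theorem \ref{TR} produces a counterexample from any $\RR$ whose bracket has no generator, as in the following case.

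\begin{coro}\label{kron}
Let $\RR$ be the path algebra of the quiver with two vertices and three parallel arrows, and let $p\mid n$. Then $\HH^*(\RR_n)$ is not a Batalin--Vilkovisky algebra, and there is no injective homomorphism of graded algebras $\HH^*(\RR_n)\to\HH^*(T\RR)$.
\end{coro}
\begin{proof}
We have $\HH^0(\RR)=\kk$, $\HH^1(\RR)=\mathfrak{gl}_3/\kk$ and $\HH^2(\RR)=0$. There is no linear form $\Gamma$ on $\HH^1(\RR)$ such that
\begin{equation}\label{nogen}
\{a,b\}=\Gamma(b)a-\Gamma(a)b,
\end{equation}
because $[E_{12},E_{23}]=E_{13}$ is not a combination of $E_{12}$, $E_{23}$ and the identity. So the bracket of $\HH^*(\RR)$ has no generator. The first assertion follows from Theorem \ref{TR}.

Let $V$ be the span of the arrows. The algebra $T\RR$ is generated by the two vertex idempotents and the two off-diagonal Peirce components $V$ and $V^*$. Every class in $\HH^1(T\RR)$ contains a derivation that vanishes on these idempotents. Such a derivation preserves $V$ and $V^*$, so it has weight zero. Hence $\HH^1(T\RR)=\HH^1(\RR)\oplus\kk e$, a space of dimension $9$.

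The subspace $\HH^1(\RR)\subset\KK_n\subset\HH^*(\RR_n)$ has dimension $8$, and all its products vanish. An embedding would send it to a hyperplane $U\subset\HH^1(T\RR)$ with $U\cdot U=0$. The annihilator of $e$ in $\HH^1(T\RR)$ is $\kk e$, so $e\notin U$. Then $U=\{a+\Gamma(a)e\}$ for a linear form $\Gamma$ on $\HH^1(\RR)$. By \eqref{twist}, the equality $U\cdot U=0$ is exactly \eqref{nogen}, which is impossible.
\end{proof}

\end{document}
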